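\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A sharp Harnack inequality for elliptic equations with generalized Orlicz growth and measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider quasilinear elliptic equations whose growth lies between two Orlicz functions $G_-\le G_+$, with no continuity in $x$. We prove weak Harnack and Harnack inequalities in which $\int dt/t$ is replaced by $\int dt/G_-^{-1}(G_+(t))$. They require no bound on the solution and contain no additive term, and the integral is optimal for every pair $G_\pm$. The weak inequality holds, with the endpoint exponent, for all growth exponents $1<p\le q$. The full inequality holds for all pairs if and only if $(n-1)(q-p)<p(q-1)$.

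\textbf{Keywords:} generalized Orlicz growth, measurable coefficients, Harnack inequality, Keller--Osserman integral.

\textbf{MSC (2020)}: 35B45, 35B65, 35D30, 35J62.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain. We study nonnegative solutions and supersolutions of
\begin{equation}\label{eq}
{\rm div}\bigg(g(x,|\nabla u|)\frac{\nabla u}{|\nabla u|}\bigg)=0,\quad x\in\Omega .
\end{equation}
The function $g$ is subject to the following conditions, in which $1<p\le q$, $c_1\ge1$ and $b_0\ge0$:
\begin{itemize}
\item[(g)] $g(\cdot,t)\in L^1(\Omega)$ for each $t\ge0$, and each $g(x,\cdot)$ is continuous, vanishes at $0$ and is positive on $(0,\infty)$;
\item[(g$_1$)] $g(x,t)\le c_1(t/\tau)^{q-1}g(x,\tau)$ whenever $t\ge\tau>b_0$;
\item[(g$_2$)] $g(x,t)\ge (t/\tau)^{p-1}g(x,\tau)$ whenever $t\ge\tau>0$.
\end{itemize}
The standard examples, all with $b_0=0$, are
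\begin{equation}\label{examples}
t^{p(x)-1},\qquad t^{p-1}+a(x)t^{q-1},\qquad t^{p-1}\big(1+a(x)\ln(1+t)\big),
\end{equation}
where $p\le p(x)\le q$ and $0\le a(x)\le1$.

Harnack inequalities for \eqref{eq} are usually proved under a continuity assumption in $x$, such as
\begin{itemize}
\item[(g$_3$)] $g(x_1,t)\le c_2(K)e^{\lambda(r)}g(x_2,t)$ for $K>0$, $x_1,x_2\in B_r(x_0)$ and $1\le t\le K/r$, where $\lambda\ge0$ is non-increasing.
\end{itemize}
Under these four conditions, Shan, Skrypnik and Voitovych \cite{SSV} showed that a bounded nonnegative supersolution satisfies
\begin{equation}\label{old}
\Bigg(\fint_{B_{5\rho/4}(x_0)}g^s\Big(x_0,\frac{\bar u}{\rho}\Big)dx\Bigg)^{1/s}
\le \mathcal C\,g\Big(x_0,\essinf_{B_\rho(x_0)}\frac{\bar u}{\rho}\Big),\qquad \bar u:=u+2(1+b_0)\rho,
\end{equation}
for $0<s<n/(n-1)$, with $\mathcal C=\gamma\exp(\gamma e^{3n\lambda(\rho)})$. In the logarithmic case, which corresponds to bounded $\lambda$, Benyaiche, Harjulehto, H\"ast\"o and Karppinen \cite{BHHK} treated unbounded supersolutions and reached every power of $u$ below $n(p-1)/(n-p)$. Other non-logarithmic conditions were studied in \cite{HSV,SY}. Savchenko, Skrypnik and Yevgenieva \cite{SSY} replaced (g$_3$) by an averaged condition. The inequalities in \cite{SSV,BHHK,SY,SSY} restrict the dependence on $x$, have constants depending on a norm of $u$, and contain an additive term of order $\rho$.

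Julin \cite{J1} obtained a Harnack inequality without an additive term for the $p(x)$-Laplacian with $p\in C^1$. For semilinear equations with absorption he proved one in the form of a Keller--Osserman integral \cite{J2}; see also \cite{SS}. The shape of our results is modelled on his. For linear equations with ellipticity ratio $\Lambda$, the optimal Harnack constant $\exp(\gamma\sqrt\Lambda)$ goes back to Bombieri and Giusti \cite{BG}; see \cite{AAKT} for a recent extension.

Here we drop (g$_3$), the bound on $u$ and the additive term, and determine the inequality that remains true. Put $G(x,t):=t\,g(x,t)$.

\begin{definition}
{\rm Let $u\in W^{1,1}_{\rm loc}(\Omega)$ and $G(\cdot,|\nabla u|)\in L^1_{\rm loc}(\Omega)$. We call $u$ a solution (supersolution) of \eqref{eq} if
\begin{equation}\label{weak}
\int_\Omega g(x,|\nabla u|)\frac{\nabla u}{|\nabla u|}\cdot\nabla\varphi\,dx=0\quad(\ge0)
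\end{equation}
for all compactly supported $\varphi\in W^{1,1}(\Omega)$ with $\varphi\ge0$ and $G(\cdot,|\nabla\varphi|)\in L^1(\Omega)$.}
\end{definition}

Fix a ball $B_{2\rho}(x_0)\subset\Omega$. Besides (g), (g$_1$) and (g$_2$), we assume throughout that
\begin{equation}\label{bounds}
g_-(t)\le g(x,t)\le g_+(t)\quad\text{for }x\in B_{2\rho}(x_0),\ t>b_0,
\end{equation}
where $g_\pm$ are positive continuous functions on $(b_0,\infty)$ satisfying (g$_1$) and (g$_2$) there. This is a mild requirement. If $g(\cdot,t_0)$ is bounded above and away from zero on the ball for one $t_0>b_0$, then, after doubling $b_0$, one can take
\begin{equation}\label{envelopes}
g_-(t)=2\int_{1/2}^1\inf_{x\in B_{2\rho}(x_0)}g(x,\sigma t)\,d\sigma,\qquad
g_+(t)=\int_1^2\sup_{x\in B_{2\rho}(x_0)}g(x,\sigma t)\,d\sigma .
\end{equation}
Set $G_\pm(t):=t\,g_\pm(t)$, and measure the distance between the two bounds at level $t$ by
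$$
\kappa_0(t):=\frac{G_-^{-1}(G_+(t))}{t}\ge1 .
$$
Let $\chi:=n/(n-p)$ if $p<n$, and let $\chi\in(1,\infty)$ be arbitrary if $p\ge n$. We write
$$
m(\rho):=\essinf_{B_\rho(x_0)}u,\qquad M(\rho):=\esssup_{B_\rho(x_0)}u,\qquad
\mu(t):=\frac{|B_{5\rho/4}(x_0)\cap\{u>t\rho\}|}{|B_{5\rho/4}(x_0)|}.
$$
The data are $n,p,q,c_1,\chi$, together with the constants $c_3,\theta$ of \eqref{slow} when that condition is assumed. The letter $\gamma$ denotes various positive constants depending only on the data. When $b_0=0$, the hypothesis $u\ge b_0\rho$ below just says that $u$ is nonnegative.

\begin{theorem}[weak Harnack inequality]\label{T1}
Let $u\ge b_0\rho$ be a supersolution of \eqref{eq} in $B_{2\rho}(x_0)$. Then, for every $t>m(\rho)/\rho$,
\begin{equation}\label{WH}
\mu(t)\le\gamma\exp\Bigg(-(p-1)\chi\int_{m(\rho)/\rho}^{t}\frac{d\tau}{G_-^{-1}(G_+(\tau))}\Bigg).
\end{equation}
\end{theorem}

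For the $p$-Laplacian with $p<n$, this is the estimate in weak $L^{n(p-1)/(n-p)}$. Truncated fundamental solutions show that the factor $(p-1)\chi$ cannot be increased. No relation between $p$ and $q$ is needed for \eqref{WH}. One does enter when we estimate $g_-(u/\rho)$ or the supremum of $u$.

\begin{theorem}[Harnack inequality]\label{T2}
Let $\kappa:(b_0,\infty)\to[1,\infty)$ be a Borel function such that $\kappa\ge\kappa_0$ and, for some $c_3\ge1$ and $0<\theta<1/(n-1)$,
\begin{equation}\label{slow}
\kappa(t)\le c_3\bigg(\frac{g_+(t)}{g_+(\tau)}\bigg)^{\theta}\kappa(\tau)\quad\text{for }t\ge\tau>b_0 .
\end{equation}
The choice $\kappa=\kappa_0$ is allowed, with $c_3,\theta$ depending only on $n,p,q,c_1$, whenever
\begin{equation}\label{gap}
(n-1)(q-p)<p(q-1).
\end{equation}
Let $u\ge b_0\rho$ be a supersolution of \eqref{eq} in $B_{2\rho}(x_0)$.
\begin{itemize}
\item[\rm(i)] If $\displaystyle\int_{m(\rho)/\rho}^{k}\frac{dt}{t\kappa(t)}\ge\gamma$, then
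$\displaystyle\mu(t)\le\gamma\bigg(\frac{g_-(k)}{g_-(t)}\bigg)^{\chi}$ for all $t>b_0$.
\item[\rm(ii)] If $u$ is a solution, then
\begin{equation}\label{H}
\int_{m(\rho)/\rho}^{M(\rho)/\rho}\frac{dt}{t\kappa(t)}\le\gamma .
\end{equation}
\end{itemize}
If $u/\rho$ takes its values in a compact subinterval of $(b_0,\infty)$, the inequality $\kappa\ge\kappa_0$ is needed only on that subinterval.
\end{theorem}

Condition \eqref{gap} always holds when $p\ge n-1$, and in particular in the plane. As an illustration, let $a(\cdot)$ in \eqref{examples} be merely measurable. For the double phase equation under \eqref{gap}, we obtain $M(\rho)\le\gamma\,m(\rho)$ as soon as $m(\rho)\le\rho/\gamma$. For the third example, $q$ may be taken close to $p$, and every nonnegative solution satisfies
$$
M(\rho)\le m(\rho)\exp\Big(\gamma\big[1+\ln(1+m(\rho)/\rho)\big]^{1/p}\Big).
$$
A constant $\kappa$ gives the following sharpening of \eqref{old}, valid for all $p\le q$.

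\begin{corollary}\label{C}
Assume {\rm(g)}, {\rm(g$_1$)}, {\rm(g$_2$)}, and {\rm(g$_3$)} with $r=2\rho$. Then every bounded nonnegative supersolution satisfies \eqref{old} for all $0<s<\chi$, with $\mathcal C=\exp(\gamma e^{\lambda(\rho)/p})$. Here $\gamma$ depends also on $s$ and on $c_2(2\esssup\bar u)$.
\end{corollary}

The last two theorems show that neither the integral nor condition \eqref{gap} can be improved. In them $b_0=0$, $x_0=0$ and $\rho=1$. The equations satisfy (g), (g$_1$), (g$_2$) and
\begin{equation}\label{class}
\Gamma^{-1}g_-(t)\le g(x,t)\le\Gamma g_+(t).
\end{equation}
By (g$_2$), passing to these bounds multiplies $\kappa_0$ by at most $\Gamma^{2/p}$.

\begin{theorem}[optimality for every pair of bounds]\label{T3}
For each $C>0$ there is $\Gamma=\Gamma(C,p,q,c_1)$ with the following property. Let $g_-\le g_+$ be any pair as above, and suppose that
$$
0\le m<M<\infty,\qquad \int_m^M\frac{dt}{G_-^{-1}(G_+(t))}\le C .
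$$
Then some equation satisfying \eqref{class} has a nonnegative Lipschitz solution in $B_2$ such that $\inf_{B_1}u\le m$, and $u\ge M$ on $B_2\cap\{x_1>0,\ x_n>0\}$.
\end{theorem}

In particular, the strong minimum principle holds in all the classes \eqref{class} exactly when the integral diverges at $0$. Taking $g_-=t^{p-1}$, $g_+=e^\lambda t^{p-1}$, $m=1$, $M=\exp(e^{\lambda/p})$ and rescaling to a small ball, we also see that the exponent $1/p$ in Corollary \ref{C} is best possible.

\begin{theorem}[necessity of the gap condition]\label{T4}
Suppose that \eqref{gap} fails, that is, $p<n-1$ and $q\ge q_*:=p(n-2)/(n-1-p)$. Let $g_-(t)=t^{p-1}$ and $g_+(t)=\max\{t^{p-1},t^{q_*-1}\}$. There is $\Gamma=\Gamma(n,p)$, and for each $\varepsilon\in(0,1)$ there is $\delta>0$, with the following property. For every $A>0$, some equation satisfying \eqref{class} has a bounded nonnegative solution $v$ in $B_2$ with
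$$
\essinf_{B_1}v\le\varepsilon,\qquad |B_1\cap\{v>A\}|\ge\delta .
$$
\end{theorem}

Here $\kappa_0$ is constant on $(0,1]$, so both (i), with $k=1$, and (ii) fail for $\kappa=\kappa_0$. Thus each of these assertions holds with $\kappa=\kappa_0$ for all pairs $g_\pm$ if and only if \eqref{gap} holds. We do not claim that \eqref{slow} is necessary for an individual pair.

The proofs use test functions of the Moser--Trudinger type, as in \cite{SSV}, and level-set iterations \cite{LU}. Adapting a radial cut-off to the solution, so that Sobolev's inequality can be applied on spheres, is an idea of Bella and Sch\"affner \cite{BS}. It was used to prove local boundedness under nonstandard growth in \cite{HS,CS}. The passage from truncated energies to weak-type bounds is familiar from \cite{B6}. The main additional step is an iteration over levels that alternates between increments of the Keller--Osserman integral and increments of $\ln g_+$.

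Sections 2 and 3 are devoted to the estimates, and Section 4 to the examples.

\section{Proof of Theorem \ref{T1} (the weak Harnack inequality)}

This section also prepares the proof of Theorem \ref{T2}. Accordingly, $\kappa$ denotes either $\kappa_0$ or the function in that theorem. Condition \eqref{slow} is not used until Section 3.

Passing to $u(x_0+\rho\,\cdot)/\rho$, we may take $x_0=0$ and $\rho=1$. Replacing $u$ by $u+\varepsilon$ if necessary, and letting $\varepsilon\to0$ at the end, we may also assume that $\essinf_{B_2}u>b_0$. Put
$$
m:=m(1),\qquad \Phi(t):=\int_m^t\frac{d\tau}{\tau\kappa(\tau)},\qquad w:=\Phi(u),\qquad E:=\frac{G(x,|\nabla u|)}{G_+(u)} .
$$
The function $\Phi$ is strictly increasing, and $\Phi(t)-\Phi(\tau)\le\ln(t/\tau)$ for $t\ge\tau$. Both theorems are trivial if $\Phi(\infty)\le\gamma$, so we discard this case whenever it arises.

The chain rule gives $|\nabla u|=|\nabla w|\,u\kappa(u)$. Where $|\nabla w|\ge1$, condition (g$_2$) yields $G(x,|\nabla u|)\ge|\nabla w|^pG_-(u\kappa(u))\ge|\nabla w|^pG_+(u)$. Hence
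\begin{equation}\label{grad}
\max\{|\nabla w|,|\nabla w|^p\}\le1+E .
\end{equation}
Monotonicity gives $g(x,t)\le G(x,t)/\tau+g(x,\tau)$ for all $\tau>0$. Choosing $\tau=\Lambda u$ and using (g$_1$), we get
\begin{equation}\label{young}
\frac{g(x,|\nabla u|)}{g_+(u)}\le\frac E\Lambda+c_1(1+\Lambda^{q-1})\quad\text{for all }\Lambda>0 .
\end{equation}

We need two facts about nonnegative sequences.
\begin{itemize}
\item[(S1)] If $y_{j+1}\le CB^jy_j^{1+\eta}$ with $B>1$, $\eta>0$, and $y_0\le C^{-1/\eta}B^{-1/\eta^2}$, then $y_j\to0$; see \cite[Chapter 2]{LU}.
\item[(S2)] Let $y_j$ be non-increasing and $y_{j+1}^{1/\chi}\le\gamma(y_j+\varepsilon_j)$, where $\varepsilon_0=1$ and $\varepsilon_{j+1}\ge\varepsilon_j/\gamma$. If $y_0$ is small enough in terms of the data, then $y_j\le\gamma\varepsilon_j^\chi$.
\end{itemize}
For (S2), observe that $z_j:=y_j/\varepsilon_j^\chi$ satisfies $z_{j+1}\le\gamma y_0^{\chi-1}z_j+\gamma\le z_j/2+\gamma$.

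\begin{lemma}\label{L1}
Let $f\ge0$ be a function on $(b_0,\infty)$. Suppose that either
\begin{itemize}
\item[\rm(a)] $f/g_+^\beta$ is non-increasing for some $\beta\in[0,1)$, or
\item[\rm(b)] $u$ is a solution and $f=G_+\one_{(\ell,\infty)}$ for some $\ell>b_0$.
\end{itemize}
Then, for every Lipschitz function $0\le\zeta\le1$ with compact support in $B_2$,
\begin{equation}\label{energy}
\int f(u)E\,\zeta^q\,dx\le\gamma\int f(u)\big(|\nabla\zeta|+|\nabla\zeta|^q\big)\,dx .
\end{equation}
In case {\rm(a)}, the constant depends also on $\beta$.
\end{lemma}

\begin{proof}
In case (a), set $F(t):=\int_t^\infty f(\tau)\,d\tau/G_+(\tau)$. By (g$_2$),
$$
F(t)\le\frac{f(t)}{g_+(t)}\int_t^\infty\Big(\frac t\tau\Big)^{(1-\beta)(p-1)}\frac{d\tau}\tau=\gamma\frac{f(t)}{g_+(t)} .
$$
In case (b), set $F(t):=(t-\ell)_+\le f(t)/g_+(t)$. In both cases $|F'|=f/G_+$, and $F$ is Lipschitz on $[\essinf u,\infty)$.

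We may assume that the right-hand side of \eqref{energy} is finite. Then $\varphi=F(u)\zeta^q$ is admissible in \eqref{weak} by (g) and (g$_1$). Indeed, $F$ is bounded in case (a), while in case (b) we have $G(x,F(u)|\nabla\zeta|)\le\gamma f(u)(|\nabla\zeta|+|\nabla\zeta|^q)$. Since $F'\le0$ in case (a), testing gives in either case
$$
\int f(u)E\,\zeta^q\,dx\le\gamma_0\int f(u)\frac{g(x,|\nabla u|)}{g_+(u)}|\nabla\zeta|\,\zeta^{q-1}dx .
$$
The left-hand side is finite. Apply \eqref{young} with $\Lambda=2\gamma_0|\nabla\zeta|/\zeta$ and absorb the term containing $E$.
\end{proof}

\begin{lemma}\label{L2}
For every $k>m$ we have $|B_{3/2}\cap\{u\ge k\}|\le\gamma/\Phi(k)$.
\end{lemma}

\begin{proof}
Denote this measure by $\alpha$ and suppose that $\alpha>0$. Let $v:=(\Phi(k)-w)_+$. For $h\ge0$, the set $\{v>h\}$ is a sublevel set of $u$. Apply Lemma \ref{L1}(a) with $\beta=0$ and the corresponding indicator function as $f$. Together with \eqref{grad}, this gives
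\begin{equation}\label{sublevel}
\int_{B_r\cap\{v>h\}}|\nabla v|\,dx\le\frac{\gamma}{(R-r)^q}|B_R\cap\{v>h\}|,\qquad 1\le r<R<2 .
\end{equation}
Since $v$ vanishes on a subset of $B_{3/2}$ of measure $\alpha$, Poincar\'e's inequality yields $\int_{B_{3/2}}v\,dx\le\gamma/\alpha$.

For $h_0>0$, let $h_j:=h_0+1-2^{-j}$, $r_j:=1+2^{-j-1}$ and $y_j:=|B_{r_j}\cap\{v>h_j\}|$. Then $y_0\le\gamma/(\alpha h_0)$. If $y_0\le|B_1|/2$, apply the Sobolev--Poincar\'e inequality in $B_{r_{j+1}}$ to $\min\{(v-h_j)_+,2^{-j-1}\}$. By \eqref{sublevel},
$$
y_{j+1}^{(n-1)/n}\le\gamma\,2^{(q+1)j}y_j .
$$
By (S1), a suitable choice $h_0=\gamma/\alpha$ ensures that $y_j\to0$. Hence $\Phi(k)=\esssup_{B_1}v\le h_0+1\le\gamma/\alpha$.
\end{proof}

We now pass to the spheres $S_r:=\partial B_r$. Let $\alpha_r(t)$ be the surface measure of $S_r\cap\{u>t\}$. By Lemma \ref{L2} and Fubini's theorem, there are $k_0>m$ and $J_0\subset(5/4,3/2)$ such that
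$$
\Phi(k_0)\le\gamma,\qquad |J_0|\ge1/5,\qquad \alpha_r(k_0)\le|S_r|/2\quad\text{for }r\in J_0 .
$$
After deleting a null set of radii, we have $u\in W^{1,1}(S_r)$ and $G(\cdot,|\nabla u|)\in L^1(S_r)$ for $r\in J_0$. The isoperimetric inequality on $S_r$, the coarea formula and \eqref{grad} give, for Borel $f\ge0$,
\begin{equation}\label{iso}
I_r(f):=\int_{k_0}^\infty f(t)\,\alpha_r(t)^{\frac{n-2}{n-1}}\frac{dt}{t\kappa(t)}
\le\gamma\int_{S_r}f(u)(1+E)\,dS,\qquad r\in J_0 .
\end{equation}
When $n=2$ we use the convention $0^0=0$.

For a measurable set $K\subset J_0$, define
$$
\zeta_K(x):=|K\cap(|x|,\infty)| .
$$
Then $|\nabla\zeta_K(x)|=\one_K(|x|)$ almost everywhere, and $\zeta_K=|K|$ in $B_{5/4}$.

\begin{lemma}\label{L3}
Let $f$ be as in Lemma \ref{L1}, and suppose that $\int_{S_r}f(u)\,dS\le A$ for $r\in K$. Then
\begin{equation}\label{radial}
\int f(u)E\,\zeta_K^q\,dx\le\gamma A .
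\end{equation}
Moreover, for each $\sigma\in(0,1)$ there is $K'\subset K$ such that $|K\setminus K'|\le\sigma$ and $I_r(f)\le\gamma\sigma^{-q-1}A$ for $r\in K'$.
\end{lemma}

\begin{proof}
Inequality \eqref{radial} is \eqref{energy} with $\zeta=\zeta_K$. The radii in $K$ at which $\zeta_K<\sigma/2$ form a set of measure at most $\sigma/2$. Among the remaining radii, Chebyshev's inequality gives $\int_{S_r}f(u)E\,dS\le\gamma\sigma^{-q-1}A$ outside a set of measure at most $\sigma/2$. Now use \eqref{iso}.
\end{proof}

We next fix the parameters of the iteration. For Theorem \ref{T1} take $N=n$, and for Theorem \ref{T2} fix $N\in(n-1,1/\theta)$. Put
$$
\eta:=\frac1{n-1}-\frac1N,\qquad c_*:=2^{q-1}c_1 .
$$
Choose $a\in(0,1)$ so close to $1$ that $1+2\delta:=a(1+\eta/2)>1$. For Theorem \ref{T2}, require also that $a\ge N\theta$. Let $\beta:=(1+a)/2$. As $\beta>a$, we can fix $L\ge2$ so large that $Q:=(c_*L)^a$ satisfies
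\begin{equation}\label{param}
2L^{-\beta}\le Q^{-1},\qquad 2^{q+1}\le Q^{\eta/2}.
\end{equation}
Let $\Delta_j:=DQ^{-j/N}$, where $D\ge1$ will be chosen below. Starting from $k_0$, define $k_j<k_j'<k_{j+1}$ by
\begin{equation}\label{levels}
\Phi(k_j')=\Phi(k_j)+\Delta_j,\qquad g_+(k_{j+1})=L\,g_+(k_j').
\end{equation}
If the first equation has no solution, put $k_i=\infty$ for all $i>j$, with $\alpha_r(\infty)=0$. In either case $k_j\to\infty$. For finite levels, (g$_2$) gives
\begin{equation}\label{step}
\Phi(k_{j+1})-\Phi(k_j')\le\ln\frac{k_{j+1}}{k_j'}\le\frac{\ln L}{p-1}.
\end{equation}

\begin{lemma}\label{L4}
For a suitable $D$ depending only on the data, there is $J\subset J_0$ with $|J|\ge1/10$ such that
\begin{equation}\label{decay}
\alpha_r(k_j)\le\gamma Q^{-j(1+\eta/2)}=\gamma(c_*L)^{-j(1+2\delta)},\qquad r\in J,\ j\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The functions $f_j:=\min\{1,g_+/g_+(k_j)\}^\beta$ satisfy condition (a) of Lemma \ref{L1}. We construct sets $J_0\supset J_1\supset\cdots$ with $|J_j\setminus J_{j+1}|\le2^{-j}/20$ and
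\begin{equation}\label{induct}
\int_{S_r}f_j(u)\,dS\le|S_2|\,Q^{-j},\qquad r\in J_j .
\end{equation}
For $j=0$ this is clear. Assume \eqref{induct}. If $k_j'$ does not exist, the construction stops.

Otherwise, take $J_{j+1}$ from Lemma \ref{L3} with $\sigma=2^{-j}/20$. Since $f_j=1$ on $[k_j,k_j']$, for $r\in J_{j+1}$ we have
$$
\Delta_j\,\alpha_r(k_j')^{\frac{n-2}{n-1}}\le I_r(f_j)\le\gamma\,2^{(q+1)j}Q^{-j}\le\gamma Q^{-j(1-\eta/2)} .
$$
Because $1-\frac1N-\frac\eta2=\frac{n-2}{n-1}+\frac\eta2$, it follows that
$$
\big(Q^{j(1+\eta/2)}\alpha_r(k_j')\big)^{\frac{n-2}{n-1}}\le\gamma_1/D,
$$
where $\gamma_1\ge1$ does not depend on $D$. Choosing $D=2\gamma_1Q$, we obtain
\begin{equation}\label{gain}
\alpha_r(k_{j+1})\le\alpha_r(k_j')\le\tfrac12Q^{-1-j(1+\eta/2)} .
\end{equation}
When $n=2$, the same inequality forces $\alpha_r(k_j')=0$.

By \eqref{levels}, $f_{j+1}\le\one_{(k_j',\infty)}+L^{-\beta}f_j$. Hence \eqref{param} and \eqref{gain} imply \eqref{induct} for $j+1$. The intersection $J$ of the sets constructed has the required properties.
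\end{proof}

The set $J$ is fixed from now on. The next lemma is what gives the endpoint exponent.

\begin{lemma}\label{L5}
Let $\Psi\ge1$ be non-decreasing, with $\Psi/g_+$ non-increasing. Suppose that $\int_{S_r}\Psi(u)^{1+\delta}dS\le\gamma$ for $r\in J$. Then
\begin{equation}\label{flux}
\int_{B_{5/4}\cap\{u>t\}}E\,dx\le\frac\gamma{\Psi(t)}\quad\text{for all }t>b_0 .
\end{equation}
\end{lemma}

\begin{proof}
Define $F(v):=\int_{\max\{v,t\}}^\infty d\tau/G_+(\tau)$. Condition (g$_2$) and the two monotonicity assumptions give
$$
F(v)\le\frac\gamma{g_+(\max\{v,t\})}\le\frac{\gamma\,\Psi(v)}{\Psi(t)\,g_+(v)} .
$$
Test \eqref{weak} with $F(u)\zeta_J^{q+1}$, and then use \eqref{young} with $\Lambda=\Psi(u)^{\delta/q}$. The result is
\begin{align*}
\Psi(t)\int_{\{u>t\}}E\,\zeta_J^{q+1}dx
&\le\gamma\int_{\{|x|\in J\}}\Psi(u)\frac{g(x,|\nabla u|)}{g_+(u)}\,\zeta_J^q\,dx\\
&\le\gamma\int\Psi(u)^{1-\delta/q}E\,\zeta_J^q\,dx+\gamma\int_{\{|x|\in J\}}\Psi(u)^{1+\delta}dx .
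\end{align*}
The weight $\Psi^{1-\delta/q}$ satisfies condition (a) of Lemma \ref{L1} with exponent $1-\delta/q$. Thus \eqref{radial} and the hypothesis bound both terms by $\gamma$. Finally, $\zeta_J\ge1/10$ in $B_{5/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\Psi:=\max\{1,e^{(p-1)\Phi}\}$. Since $\kappa\ge1$, the function $\Psi(t)/t^{p-1}$ is non-increasing, and hence so is $\Psi/g_+$. By \eqref{levels}, \eqref{step} and $\sum\Delta_j\le\gamma$, we have $\Psi(k_j)\le\gamma L^j$. This remains true for infinite $k_j$. Therefore \eqref{decay} gives, for $r\in J$,
$$
\int_{S_r}\Psi(u)^{1+\delta}dS\le\gamma+\sum_{j\ge0}\Psi(k_{j+1})^{1+\delta}\alpha_r(k_j)\le\gamma ,
$$
and Lemma \ref{L5} applies.

Let $y_j:=|B_{5/4}\cap\{w>h+j\}|$. By Lemma \ref{L2}, we can make $y_0$ as small as required by choosing $h>0$ in terms of the data. For functions vanishing on at least half of $B_{5/4}$, we have
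\begin{equation}\label{sob}
\|v\|_{L^{p\chi}(B_{5/4})}\le\gamma\|\nabla v\|_{L^p(B_{5/4})}.
\end{equation}
Apply this to $v=\min\{(w-h-j)_+,1\}$. By \eqref{grad} and \eqref{flux},
$$
y_{j+1}^{1/\chi}\le\gamma\big(y_j+e^{-(p-1)j}\big).
$$
Now (S2) gives $y_j\le\gamma e^{-(p-1)\chi j}$, which implies \eqref{WH}.
\end{proof}

\section{Proof of Theorem \ref{T2} (the Harnack inequality)}

We first check that \eqref{gap} implies \eqref{slow} for $\kappa_0$. Let $t\ge\tau>b_0$ and $R:=g_+(t)/g_+(\tau)$. Condition (g$_2$) for $g_-$ gives
$$
\bigg(\frac{t\kappa_0(t)}{\tau\kappa_0(\tau)}\bigg)^p\le\frac{G_+(t)}{G_+(\tau)}=\frac t\tau R .
$$
Condition (g$_1$) for $g_+$ gives $t/\tau\ge(R/c_1)^{1/(q-1)}$. Hence
$$
\frac{\kappa_0(t)}{\kappa_0(\tau)}\le c_1R^{\frac{q-p}{p(q-1)}},
$$
and \eqref{gap} says precisely that this exponent is less than $1/(n-1)$.

We now assume \eqref{slow} and keep the notation of Section 2.

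\begin{lemma}\label{L6}
Either $\Phi(\infty)\le\gamma$, or there is $k_*\ge k_0$ with $\Phi(k_*)\le\gamma$ such that, for $t\ge k_*$ and $r\in J$,
\begin{equation}\label{tail}
\alpha_r(t)\le\gamma\bigg(\frac{g_+(k_*)}{g_+(t)}\bigg)^{1+2\delta},\qquad \kappa(t)^N\alpha_r(t)\le\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Call an index $j$ good if $k_j<\infty$ and $c_3c_*\Delta_j\kappa(k_j)\le\ln2$. Suppose that $k_{j+1}<\infty$ and that $j+1$ is not good. Then \eqref{slow} gives
$$
\frac1{\kappa(t)}\le\frac{c_3L}{\kappa(k_{j+1})}\le\gamma\Delta_j\quad\text{for }t\in[k_j',k_{j+1}].
$$
By \eqref{levels} and \eqref{step}, it follows that $\Phi(k_{j+1})-\Phi(k_j)\le\gamma\Delta_j$. The same bound holds if $k_j<k_{j+1}=\infty$.

If no index is good, summation yields $\Phi(\infty)\le\gamma$. Otherwise let $i$ be the first good index, and put $k_*:=k_i$. Summing as before, and using \eqref{step} alone for the last step, we get $\Phi(k_*)\le\gamma$.

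We claim that all subsequent levels are finite and that
\begin{equation}\label{geom}
g_+(k_j)\le(c_*L)^{j-i}g_+(k_*),\qquad j\ge i .
\end{equation}
Assume this for some $j$. Since $a\ge N\theta$, we have $(c_*L)^{\theta(j-i)}\le Q^{(j-i)/N}=\Delta_i/\Delta_j$. For $t\in[k_j,2k_j]$, conditions \eqref{slow} and (g$_1$) therefore give
$$
\kappa(t)\le c_3c_*\kappa(k_*)\frac{\Delta_i}{\Delta_j}\le\frac{\ln2}{\Delta_j}.
$$
Thus $\Phi(2k_j)-\Phi(k_j)\ge\Delta_j$. Consequently $k_j'\le2k_j$ and $g_+(k_{j+1})\le c_*L\,g_+(k_j)$, which proves \eqref{geom}.

For $t\in[k_j,k_{j+1}]$ with $j\ge i$, we now have
$$
g_+(t)\le(c_*L)^{j+1}g_+(k_*),\qquad \kappa(t)\le\gamma\kappa(k_j)\le\gamma Q^{j/N}.
$$
Both inequalities in \eqref{tail} follow from \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,{\rm(i)}]
By \eqref{tail}, Lemma \ref{L5} applies to $\Psi:=\max\{1,g_+/g_+(k_*)\}$. It gives
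\begin{equation}\label{slab}
\int_{B_{5/4}\cap\{t<u<2t\}}G(x,|\nabla u|)\,dx\le\gamma\,t\,g_+(k_*),\qquad t\ge k_* .
\end{equation}
Let $\Phi(k)$ be large in terms of the data. We may assume that $k<\esssup_{B_2}u$, since the assertion is trivial otherwise.

There is $\tau\in[k_*,k]$ with $\kappa(\tau)\le(k/\tau)^{(p-1)/q}$. Indeed, if there were none, then $\Phi(k)-\Phi(k_*)\le q/(p-1)$. For this $\tau$,
$$
g_+(k_*)\le g_+(\tau)\le\frac{G_-(\tau\kappa(\tau))}\tau\le c_1\kappa(\tau)^qg_-(\tau)\le c_1g_-(k).
$$
Let $t_j:=2^jk$ and $y_j:=|B_{5/4}\cap\{u>t_j\}|$. By (g$_2$), we have $(|\nabla u|/t_j)^p\le1+G(x,|\nabla u|)/G_-(t_j)$. Apply \eqref{sob} to $\min\{(u/t_j-1)_+,1\}$ and use \eqref{slab}. This yields
$$
y_{j+1}^{1/\chi}\le\gamma\bigg(y_j+\frac{g_-(k)}{g_-(t_j)}\bigg).
$$
Lemma \ref{L2} makes $y_0$ small. Hence (S2) proves the assertion for $t\ge k$, and for $t<k$ it is obvious.
\end{proof}

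For the rest of the proof, $u$ is a solution. Put
$$
Y_r(\ell):=\frac1{G_+(\ell)}\int_{S_r\cap\{u>\ell\}}G_+(u)\,dS\ \ge\alpha_r(\ell).
$$

\begin{lemma}\label{L7}
For each $r\in J$ we have $Y_r(\ell)\to0$ as $\ell\to\infty$. Moreover, there is $\gamma_2$ depending only on the data with the following property. Let $K\subset J$, $\ell\ge k_*$ and $\sigma\in(0,1)$, and suppose that
\begin{equation}\label{small}
\gamma_2Y_r(\ell)^\eta\le\sigma^{q+1}\quad\text{for }r\in K .
\end{equation}
Then there is $K'\subset K$ such that $|K\setminus K'|\le\sigma$ and $u\le3\ell/2$ a.e.\ on $S_r$ for every $r\in K'$.
\end{lemma}

\begin{proof}
For $t\ge\ell\ge k_*$ and $r\in J$, the second inequality in \eqref{tail} gives
$$
\alpha_r(t)\le\gamma\,\alpha_r(\ell)^\eta\,\frac{\alpha_r(t)^{\frac{n-2}{n-1}}}{\kappa(t)} .
$$
Let $\ell<\ell'\le2\ell$. If $v\ge\ell'$, integration over $[v\ell/\ell',v]$ shows that $(\ell'/\ell-1)G_+(v)\le\gamma\int_\ell^vg_+(t)\,dt$. By Fubini's theorem, for $\ell'\le T\le\infty$,
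\begin{equation}\label{FK}
\Big(\frac{\ell'}\ell-1\Big)\int_{S_r\cap\{u>\ell'\}}G_+(\min\{u,T\})\,dS
\le\gamma\int_\ell^Tg_+(t)\alpha_r(t)\,dt
\le\gamma\,\alpha_r(\ell)^\eta I_r\big(G_+\one_{(\ell,T)}\big).
\end{equation}

First take $\ell'=2\ell$ and $T<\infty$, and denote the left-hand side by $X_T$. By \eqref{iso},
$$
X_T\le\gamma\,\alpha_r(\ell)^\eta\Big(X_T+G_+(2\ell)+\int_{S_r}G(x,|\nabla u|)\,dS\Big).
$$
For large $\ell$ we can absorb $X_T$. Letting $T\to\infty$ gives $G_+(u)\in L^1(S_r)$, and the first assertion follows.

For the second, let $\ell_j:=\ell(3-2^{-j})/2$ and $K_0:=K$. Given $K_j$, put $y_j:=\sup_{r\in K_j}Y_r(\ell_j)$. Obtain $K_{j+1}$ from Lemma \ref{L3}, with $f=G_+\one_{(\ell_j,\infty)}$ and with $2^{-j-1}\sigma$ in place of $\sigma$. Applying \eqref{FK} to the levels $\ell_j,\ell_{j+1}$ with $T=\infty$, we find that
$$
y_{j+1}\le\gamma\sigma^{-q-1}2^{(q+2)j}y_j^{1+\eta}.
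$$
If $\gamma_2$ is large enough, then \eqref{small} and (S1) give $y_j\to0$. Take $K':=\bigcap K_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,{\rm(ii)}]
By the first assertion of Lemma \ref{L7}, if $\ell$ is large, then \eqref{small} holds with $\sigma=1/100$ on a subset of $J$ of measure at least $9/100$. The second assertion then provides a finite number $M_0$ and a set $K_0\subset J$ such that $|K_0|\ge1/20$ and $u\le M_0$ on $S_r$ for $r\in K_0$.

We now lower this bound. Put $M_i:=(3/4)^iM_0$ and let $C\ge2$. Suppose that $M_i\ge Ck_*$ and that $u\le M_i$ on $S_r$ for $r\in K_i$. By \eqref{tail}, (g$_1$) and (g$_2$),
$$
Y_r(M_i/2)\le\gamma\,\alpha_r(M_i/2)\le\gamma(k_*/M_i)^{p-1},\qquad r\in K_i .
$$
Thus \eqref{small} holds with $\ell=M_i/2$ and $\sigma_i=\gamma(k_*/M_i)^c$, where $c:=\eta(p-1)/(q+1)$. The sum of the $\sigma_i$ over all $i$ with $M_i\ge Ck_*$ is at most $\gamma C^{-c}$. We fix $C$, depending only on the data, so that this is less than $1/40$. Lemma \ref{L7} gives $K_{i+1}\subset K_i$ such that $|K_i\setminus K_{i+1}|\le\sigma_i$ and $u\le M_{i+1}$ on the corresponding spheres.

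After finitely many steps we reach a set $K$ of positive measure such that $u\le Ck_*$ on $S_r$ for $r\in K$. Apply \eqref{radial} with $f=G_+\one_{(Ck_*,\infty)}$ and $A=0$. It shows that $(u-Ck_*)_+$ is constant in the ball $\{\zeta_K>0\}$. This ball contains $B_{5/4}$ and almost all the spheres with radii in $K$, so the constant is zero. Hence
$$
\Phi(M(1))\le\Phi(k_*)+\ln C\le\gamma,
$$
which is \eqref{H}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Define $g_\pm$ by \eqref{envelopes}, with $2b_0$ in place of $b_0$. The values of $\bar u/\rho$ lie in the interval $[2(1+b_0),\esssup\bar u/\rho]$. On this interval, (g$_1$) and (g$_3$) give $g_+\le\gamma e^{\lambda(\rho)}g_-$. By (g$_2$), Theorem \ref{T2} applies to $\bar u$ with the constant function $\kappa=\gamma e^{\lambda(\rho)/p}$.

Take $k=e^{\gamma\kappa}\essinf_{B_\rho(x_0)}\bar u/\rho$ in (i). Integrating the bound on the distribution function, we obtain, for $s<\chi$,
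$$
\Bigg(\fint_{B_{5\rho/4}(x_0)}g_-^s(\bar u/\rho)\,dx\Bigg)^{1/s}\le\gamma g_-(k)\le e^{\gamma\kappa}g_-\Big(\essinf_{B_\rho(x_0)}\bar u/\rho\Big).
$$
On the same interval we have $g_-\le g(x_0,\cdot)\le\gamma\kappa^pg_-$, and the corollary follows.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T4} (sharpness)}

The auxiliary notation of Sections 2 and 3 is no longer in force. We write $X\lesssim Y$ for $X\le\gamma Y$, and $X\approx Y$ if both $X\lesssim Y$ and $Y\lesssim X$.

We prescribe $u$ and its flux first, and choose the equation afterwards. Suppose that a measurable field $\mathbf a$ is a positive multiple of $\nabla u$ at each point, and that
\begin{equation}\label{realize}
\Gamma^{-1}g_-(|\nabla u|)\le|\mathbf a|\le\Gamma g_+(|\nabla u|).
\end{equation}
Then there is a measurable function $\vartheta(x)\in[0,1]$ such that
$$
g(x,t):=(1-\vartheta(x))\Gamma^{-1}g_-(t)+\vartheta(x)\Gamma g_+(t)
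$$
satisfies $g(x,|\nabla u|)\nabla u/|\nabla u|=\mathbf a$. This $g$ obeys (g), (g$_1$), (g$_2$) and \eqref{class}.

The examples consist of alternating layers. The solution changes rapidly across the layers with growth $g_-$, and the flux is carried away along the layers with growth $g_+$.

\begin{lemma}\label{L8}
Put $P(t):=g_-(t\kappa_0(t))=g_+(t)/\kappa_0(t)$. There is $L=L(p,q,c_1)\ge e$ with the following property. Given $T>0$, let $t_j:=L^jT$ for $j\in\mathbb Z$. Then there is an increasing sequence $\xi_j$ with $\xi_0=0$ and
\begin{equation}\label{length}
\xi_{j+1}-\xi_j\approx\int_{t_j}^{t_{j+1}}\frac{dt}{t\kappa_0(t)} .
\end{equation}
On $\bigcup_j[\xi_j,\xi_{j+1}]$ there are positive locally Lipschitz functions $U,V$ and a positive piecewise constant function $h$ such that
\begin{gather}
U'=hU,\qquad V'=V/h,\qquad U(\xi_j)=t_j,\qquad V(\xi_j)=P(t_j),\notag\\
g_-\big(U(1+h)\big)\lesssim V(1+1/h)\lesssim g_+\big(U(1+h)\big).\label{profile}
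\end{gather}
Moreover, $U'$ and $V'$ are bounded for $\xi<0$.
\end{lemma}

\begin{proof}
Let $H(t):=t\kappa_0(t)=G_-^{-1}(G_+(t))$. By (g$_1$) and (g$_2$), for $L\ge1$,
$$
(L^p/c_1)^{1/q}\le H(Lt)/H(t)\le(c_1L^q)^{1/p}.
$$
We can therefore fix $L\ge e$ so that $B_j:=\ln(P(t_{j+1})/P(t_j))\in[1,\gamma]$. Also, $\kappa_0\approx\varkappa_j:=\kappa_0(t_j)$ on $[t_j,t_{j+1}]$.

Let $A:=\ln L$. Take $[\xi_j,\xi_{j+1}]$ to consist of two halves, each of length $\sqrt{AB_j}/(\varkappa_j+1/\varkappa_j)$. This gives \eqref{length}. Put $h=\varkappa_j\sqrt{A/B_j}$ on the first half and $h=\varkappa_j^{-1}\sqrt{A/B_j}$ on the second. Over the whole interval, $\int h=A$ and $\int1/h=B_j$. Hence the solutions of the two differential equations take the prescribed values at the points $\xi_j$.

On the first half,
$$
U(1+h)\approx H(t_j),\qquad V(1+1/h)\approx P(t_j)=g_-(H(t_j)).
$$
On the second half,
$$
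U(1+h)\approx t_j,\qquad V(1+1/h)\approx\varkappa_jP(t_j)=g_+(t_j).
$$
This proves \eqref{profile}. It also gives $U'\lesssim H(T)$ and $V'\lesssim g_+(T)$ for $\xi<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $\xi\le0$, use the functions of Lemma \ref{L8} with $T=M$. If $\xi_j$ has a finite limit as $j\to-\infty$, extend $U$ and $V$ by zero, and $h$ by one, to the left of that limit. The functions $U$ and $V$ remain Lipschitz. For $\xi>0$, put $h=1$, $U=Me^\xi$ and $V=P(M)e^\xi$.

By \eqref{length}, we have $U(-\Lambda)\le m$ for some $\Lambda=\gamma(C+1)$. Define
$$
u(x):=U(\Lambda x_1)e^{\Lambda x_n},\qquad
\mathbf a(x):=V(\Lambda x_1)e^{-\Lambda x_n}\Big(e_1+\frac{e_n}{h(\Lambda x_1)}\Big).
$$
The field $\mathbf a$ is a positive multiple of $\nabla u$, and ${\rm div}\,\mathbf a=0$ because $V'=V/h$. Condition \eqref{realize} holds in $B_2$ with $\Gamma=\Gamma(C,p,q,c_1)$. For $x_1<0$ this follows from \eqref{profile}, and for $x_1>0$ from $g_-\le P\le g_+$.

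As $\mathbf a$ is bounded, \eqref{weak} holds for all compactly supported $\varphi\in W^{1,1}$. Finally, $u(-e_1)\le m$, and $u\ge M$ where $x_1,x_n>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
In this proof, implicit constants depend only on $n$ and $p$. Let $d:=n-1$ and $\nu:=(d-p)/(p-1)$. Then
$$
(\nu+1)(p-1)=d-1,\qquad \nu(q_*-1)=d,\qquad \kappa_0(t)=\max\{1,t^{1/\nu}\}.
$$
Write $x=(x',x_n)$, $r=|x'|$ and $e_r=(x'/r,0)$. We first construct a supersolution in the cylinder $Z:=\{r<2,\ |x_n|<2\}$. Away from the axis, take
$$
u=U(r)e^{x_n},\qquad \mathbf a=r^{1-d}V(r)e^{-x_n}\Big(-e_r+\frac{e_n}{h(r)}\Big),\qquad U'=-hU,\quad V'=-V/h,
$$
with $U,V$ continuous. Again $\mathbf a$ is divergence free and a positive multiple of $\nabla u$. For \eqref{realize} it suffices that
\begin{equation}\label{cyl}
g_-\big(U(1+h)\big)\lesssim r^{1-d}V(1+1/h)\lesssim g_+\big(U(1+h)\big).
\end{equation}

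\emph{Step 1: the outer region.} Let $r_0:=\varepsilon^{q_*-p}<1$. For $r_0\le r\le2$, put
$$
h=\nu/r,\qquad U=\varepsilon r^{-\nu},\qquad V=\varepsilon^{p-1}e^{-r^2/(2\nu)} .
$$
The first two expressions in \eqref{cyl} are comparable, so \eqref{cyl} holds. Also $\inf_{B_1}u\le u(e_1)=\varepsilon$.

\emph{Step 2: slow growth of the flux.} On the intervals $(r_0e^{-i-1},r_0e^{-i})$, $i\ge0$, put
$$
h=\frac1r\Big(2\nu+\frac{r_0}{p-1}\Big)\quad\text{for even }i,\qquad h=\frac r{r_0}\quad\text{for odd }i .
$$
As $r$ decreases across an even interval and the next odd one, $\ln U$ increases by $2\nu+r_0/(p-1)+O(e^{-2i})$, and $\ln V$ increases by $r_0+O(e^{-2i})$. The errors are summable, so
$$
U\approx\phi(r)r^{-\nu},\qquad V\approx\phi(r)^{p-1},\qquad\text{where }\phi(r):=\varepsilon\Big(\frac{r_0}r\Big)^{\frac{r_0}{2(p-1)}}\ge\varepsilon .
$$
On the even intervals, the first two expressions in \eqref{cyl} are again comparable. On the odd intervals $h\le1$, and the middle expression is comparable to
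$$
r_0r^{-d}\phi^{p-1}\approx\frac{r_0}{r^p}\,U^{p-1}\approx\Big(\frac\varepsilon\phi\Big)^{q_*-p}U^{q_*-1}.
$$
Since $r^p\le r_0$ and $\varepsilon\le\phi$, \eqref{cyl} holds there too. We stop at the radius $r_1$ where $\phi(r_1)=C$, with $C=C(n,p)>1$ to be chosen next.

\emph{Step 3: rapid growth.} Let $T:=U(r_1)\approx Cr_1^{-\nu}$, and denote the functions of Lemma \ref{L8} for this $T$ by $\widetilde U,\widetilde V,\widetilde h$. If $C$ is large, then $T\ge1$, and \eqref{length} gives
$$
\sup_j\xi_j\le\gamma T^{-1/\nu}\le\gamma C^{-1/\nu}r_1\le r_1/2 .
$$
Fix such a $C$. Then $P(T)=T^{(d-1)/\nu}\approx r_1^{1-d}V(r_1)$.

Take any $j\ge2$ and let $r_2:=r_1-\xi_j\ge r_1/2$. On $[r_2,r_1]$, put
$$
U(r)=\widetilde U(r_1-r),\qquad h(r)=\widetilde h(r_1-r),\qquad V(r)=\frac{V(r_1)}{P(T)}\widetilde V(r_1-r).
$$
Here \eqref{cyl} follows from \eqref{profile}. We have thus defined $u$, $\mathbf a$ and $g$ for $r>r_2$, with $\Gamma$ independent of $\varepsilon$ and $j$.

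\emph{Step 4: the core.} For $r<r_2$, let $u=t_je^{x_n}$, and put
$$
g(x,t)=e^{(1-p)x_n}g_-(t)\ \text{ if }r_1/4<r<r_2,\qquad g(x,t)=e^{(1-q_*)x_n}g_+(t)\ \text{ if }r\le r_1/4 .
$$
Since $t_j\ge e^2$, the flux $\mathbf a$ in these two regions equals $t_j^{p-1}e_n$ and $t_j^{q_*-1}e_n$, respectively. Hence, for nonnegative $\varphi\in W_0^{1,1}(Z)$,
$$
\int_Z\mathbf a\cdot\nabla\varphi\,dx=\int_{Z\cap\{r=r_2\}}r_2^{1-d}V(r_2)e^{-x_n}\varphi\,dS\ge0 .
$$
Thus $u$ is a positive Lipschitz supersolution.

\emph{Step 5: passage to a solution.} Let $v$ minimize the convex coercive functional $\int_Z\int_0^{|\nabla v|}g(x,t)\,dt\,dx$ on $u+W_0^{1,p}(Z)$. By (g$_1$), the Euler--Lagrange identity holds for every test function in $W_0^{1,p}(Z)$ of finite energy. In particular, $v$ is a solution in $B_2$. Testing with $(-v)_+$ and $(v-u)_+$, and using strict monotonicity, we get $0\le v\le u$. Hence $v$ is bounded and $\essinf_{B_1}v\le\varepsilon$.

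Let $\ell:=e^{-2}t_j$ and $z:=(\ell-v)_+$. Choose a cut-off function $\zeta(r)$ equal to $1$ for $r\le r_1/4$ and to $0$ for $r\ge r_1/2$, with $|\zeta'|\le4/r_1$. Since $u\ge\ell$ for $r<r_2$, we may test with $z\zeta^p$. On the set where $\nabla\zeta\ne0$ we have $g(x,t)\approx t^{p-1}$. Young's inequality therefore gives
$$
\int_{Z\cap\{r<r_1/4\}}|\nabla z|^{q_*}dx\lesssim\ell^pr_1^{d-p}\le\ell^p .
$$
The function $z$ vanishes at both ends of this thin cylinder. Poincar\'e's inequality in the variable $x_n$ now yields
$$
|Z\cap\{r<r_1/4\}\cap\{v\le\ell/2\}|\lesssim\ell^{\,p-q_*}.
$$
As $j\to\infty$, we have $\ell\to\infty$, while $r_1$ stays fixed. The theorem follows with $\delta:=\frac12|B_1\cap\{r<r_1/4\}|$.
\end{proof}

\end{document}
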